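\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bh}{\hat\beta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Two Labels per Source Suffice for Regression\\ with Unknown, Heteroskedastic Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When labels come from many sources, each with its own unknown variance, can we learn as well as if the variances were known? For a common mean, Compton and Valiant showed that we nearly can once each source reports two coordinates. We show that two labels per source suffice throughout regression.

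For every linear model, with arbitrary covariates and arbitrary variances, we give a polynomial-time algorithm that estimates each linear functional within a square-root-logarithmic factor of known-variance weighted least squares. With three labels per source the factor is constant. The benchmark is restricted only by an inverse-polylogarithmic cap on the leverage of each source. For Gaussian covariates in $d$ dimensions, $\tilde O(d)$ accurate sources among $n$ therefore suffice, whereas with one label per source about $d^{3/4}n^{1/4}$ are conjectured to be necessary for efficient algorithms. We also obtain known-variance guarantees for arbitrary function classes and for adversarial online regression. Finally, we determine the price of having only one label for bounded function classes: $m$ accurate sources among $n$ are then worth $m^{4/3}/n^{1/3}$ samples.
\end{abstract}

\section{Introduction}

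Datasets are often assembled from workers, laboratories or sensors whose reliability varies widely and is not recorded. If each source's variance were known, we would weight its observations by the inverse of that variance. A basic question about independent but non-identically distributed data is how much is lost without this knowledge.

For estimating a common mean, the answer depends sharply on how much each source reports. With one number per source, the loss is polynomial in the number of sources \cite{CDKL14,LY20}. With two coordinates per source, Compton and Valiant \cite{CV24} showed that it is polylogarithmic. Their algorithm relies on every source observing the same two quantities. In most learning problems, however, different sources label different examples, and no two labels can be compared directly.

Concretely, we consider $n$ sources. Source $i$ labels $k$ examples $x_{i1},\dots,x_{ik}$ and reports
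\begin{equation}\label{eq:model}
y_i=\big(f^*(x_{i1}),\dots,f^*(x_{ik})\big)+\eps_i,\qquad
\eps_i\sim N(0,\Sigma_i),\qquad \sigma_i^2I\preceq\Sigma_i\preceq\kappa\sigma_i^2I .
\end{equation}
The noise vectors are independent across sources. The levels $\sigma_i\ge0$ are unknown and arbitrary, and may depend on the examples. The main case is $\Sigma_i=\sigma_i^2I$. Allowing a constant $\kappa>1$ covers correlated errors within a source. It also covers a sequence of single observations whose neighboring variances agree up to a constant factor, since we may group them in pairs or triples. In a \emph{linear model}, $y_i=X_i\beta+\eps_i$ with $X_i\in\R^{k\times d}$. Following \cite{LY20}, the \emph{Subset-of-Signals} setting assumes only that $m$ unidentified sources have $\sigma_i\le1$.

\subsection{Related Work}

Chierichetti, Dasgupta, Kumar and Lattanzi \cite{CDKL14} studied the common mean and nearly attained the known-variance rate with $\Omega(\log n)$ coordinates per source. Compton and Valiant \cite{CV24} reduced this to two coordinates, which is the closest predecessor of our results. For one coordinate, following \cite{LY20,PJL22,DLLZ23}, they found the Subset-of-Signals rate, which is $\tilde\Theta((n/m^4)^{1/6})$ for $m\ge n^{1/4}$. Instance-dependent univariate guarantees appear in \cite{CV25,HSS26}. Diakonikolas, Kane, Liu and Pittas \cite{DKLP25} treat a high-dimensional mean with arbitrary covariances.

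For linear regression with one label per source, Compton and Schramm \cite{CS26} give a polynomial-time estimator for well-conditioned sub-Gaussian covariates. Its error is $\tilde O((nd^3/m^4)^{1/6})$ when $m\gg d^{3/4}n^{1/4}$, and they prove a nearly matching lower bound. They conjecture that the problem is computationally hard below this threshold, and support the conjecture with a statistical query lower bound. The survey \cite{M26} raises the broader question of attaining optimal rates efficiently in heterogeneous high-dimensional models.

\paragraph{Related work beyond finite-sample heteroskedastic estimation.}
Models with a separate variance for each small group go back to Neyman and Scott \cite{NS48}. Weights estimated from a few replicates are analyzed in \cite{FR78,CC88}, and weights estimated from a nonparametric variance function in \cite{Rob87}. These results are asymptotic in fixed dimension. Batches also help in list-decodable regression \cite{DJKS23}, where the batch size grows as the fraction of good sources shrinks.

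\subsection{Our Contributions}

We study the following question.
\begin{center}
\emph{For which learning problems do two labels per source make up for not knowing the variances,\\ and can the known-variance rate be reached efficiently?}
\end{center}
Throughout, $q(z)=\log(2+z)$ if $k=2$, and $q(z)=1$ otherwise.

\paragraph{Linear models.}
Suppose $\|\beta\|\le B$ and $B\|X_i\|_F\le M$ for all $i$, where $M\ge2$. For a failure probability $\eta\le1/2$, put $L=C_0\log(ndM/\eta)$. Here $C_0$, and $C_*$ below, are large constants.

\begin{definition}\label{def:adm}
Noise levels $s_i\ge\max(\sigma_i,1/M)$ are \emph{admissible} if every source has leverage
\[
\frac{\tr(X_iH_s^{-1}X_i^\top)}{s_i^2}\le\frac1{C_*L^6},
\qquad\text{where}\qquad H_s=\frac{I}{B^2}+\sum_{i=1}^n\frac{X_i^\top X_i}{s_i^2}.
\]
\end{definition}

Large enough levels are always admissible. Apart from the ridge term, $H_s^{-1}$ is the covariance of weighted least squares with known variances $s_i^2$. The benchmark is thus the known-variance estimator, run after the few dominant sources have been made noisier.

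\begin{theorem}[Known-variance rates in polynomial time]\label{thm:main}
Let $k\ge2$. Algorithm~\ref{alg:main} is given the data and $B,M,\eta,\kappa$, and runs in time $\mathrm{poly}(n,d,L)$. For every admissible $s$ and every $v\in\R^d$, with probability at least $1-\eta$,
\[
|\ip{v}{\bh-\beta}|\le C\sqrt{q(nM)\log(1/\eta)}\,\sqrt{v^\top H_s^{-1}v}.
\]
\end{theorem}

If $k\ge3$ and the true levels are admissible, this is the confidence bound of known-variance weighted least squares up to a constant, for each functional separately. For example, let each worker rate three of $d$ items, according to any assignment. If no worker holds more than a $1/(3C_*L^6)$ share of any item's total precision, then each item is estimated at its own known-variance rate. For random covariates we obtain the following.

\begin{corollary}\label{cor:gauss}
Let $k\ge2$, let all rows be independent $N(0,I_d)$ vectors independent of the noise, and let $\sigma_1\le\dots\le\sigma_n$. Take $M\ge C(1+B)\sqrt{d+\log(n/\eta)}$ and suppose $r=\lceil C(d+L)L^6\rceil\le n$. A polynomial-time estimator satisfies, with probability at least $1-\eta$,
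\[
\|\bh-\beta\|\le CL\sqrt{\frac{d}{\sum_i\max(\sigma_i,\sigma_r,1/M)^{-2}}}.
\]
In the Subset-of-Signals setting the error is $\tilde O(\sqrt{d/m})$ as soon as $m\ge r=\tilde O(d)$.
\end{corollary}

A second label therefore removes both the statistical penalty and the conjectured computational barrier of \cite{CS26}.

\paragraph{Arbitrary function classes.}
Let $a_i(f)\in\R^k$ list the values of $f-f^*$ on the examples of source $i$, and define, with $0/0=0$,
\[
h(f)=\sum_{i=1}^n\frac{\|a_i(f)\|^2}{\sigma_i^2+\|a_i(f)\|^2}.
\]
Up to constants, this is the sum of the squared Hellinger distances in the known-variance model.

\begin{theorem}[Any class, any design]\label{thm:class}
Let $k\ge2$, and let $\mathcal F$ be a countable class with positive weights satisfying $\sum_f\pi(f)\le1$. There is an estimator such that, for every $f^*$, all examples and all variances, with probability at least $1-\eta$,
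\[
h(\hat f)\le C\inf_{f\in\mathcal F}\Big\{h(f)+q(n)\log\frac1{\pi(f)\eta}\Big\}.
\]
\end{theorem}

Without the factor $q(n)$, this is the standard oracle inequality for known variances \cite{BBS17,BB18}. Uncountable classes are handled by taking nets. The next result compares one label with two in the i.i.d.\ form of Subset-of-Signals, where $\alpha$ plays the role of $m/n$.

\begin{theorem}[The price of a single label]\label{thm:price}
Let the examples be i.i.d.\ from $P$. Independently of them, let $\Sigma_i=\sigma_i^2I$ with i.i.d.\ levels satisfying $\Pr[\sigma_i\le1]\ge\alpha$, for a known $\alpha\le1/8$. Let $f^*$ and all $f\in\mathcal F$ be bounded by $1$. Put $N=\alpha^{4/3}n$ if $k=1$, and $N=\alpha n$ if $k\ge2$.
\begin{enumerate}
\item[(a)] For $\mathcal F,\pi$ as above, some estimator satisfies, with probability at least $1-\eta$,
\[
\|\hat f-f^*\|_{L_2(P)}^2\le C\inf_{f\in\mathcal F}\Big\{\|f-f^*\|_{L_2(P)}^2+\frac{q(n)}N\log\frac1{\pi(f)\eta}\Big\}.
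\]
\item[(b)] Suppose $\mathcal F$ contains $J\ge16$ functions with pairwise $L_2(P)$ distances in $[\epsilon,10\epsilon]$, and $N\epsilon^2\le c\log J$. Then, for a suitable law of the levels, every estimator has error at least $\epsilon/2$ with probability at least $1/2$ for some $f^*\in\mathcal F$.
\end{enumerate}
\end{theorem}

These are the usual entropy upper bound and packing lower bound for Gaussian regression \cite{YB99}, with $N$ as the sample size. For instance, $\gamma$-H\"older functions on $[0,1]^D$ with uniform examples have squared error $N^{-2\gamma/(2\gamma+D)}$, up to a logarithm when $k=2$.

\paragraph{Online regression.}
The covariates and variances may also be chosen adaptively.

\begin{theorem}\label{thm:online}
Let $k\ge2$. In round $t$, an adversary who has seen the past chooses $X_t,\Sigma_t$ with $B\|X_t\|_F\le M$ and $\sigma_t\le M$. There is an algorithm, using $O(d^2)$ operations per round, whose estimates $b_t$, formed before round $t$, satisfy
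\[
\E\sum_{t=1}^n\frac{\|X_t(b_t-\beta)\|^2}{\sigma_t^2+M^{-2}+\|X_t(b_t-\beta)\|^2}\le C\,q(M)\,d\log(nM)
\qquad\text{whenever }\|\beta\|\le B.
\]
\end{theorem}

\paragraph{Limitations.}
We have not optimized the cap $L^{-6}$. For a common mean it discounts the best $O(L^6)$ sources, whereas \cite{CV24} discounts only the best one and needs no bound $M$. The estimators of Theorems~\ref{thm:class} and~\ref{thm:price} are not efficient in general. We do not settle the one-label conjecture of \cite{CS26}.

\subsection{Preliminaries}

We treat $k$ and $\kappa$ as constants. The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on them. Running times count operations on real numbers. For $H\succ0$, write $\|v\|_H^2=v^\top Hv$ and
\[
\lambda_i(H)=\sqrt{\tr(X_iH^{-1}X_i^\top)}.
\]
We use two standard concentration results.

\begin{fact}[Matrix Bernstein \cite{Tro12}]\label{fact:bern}
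Let $Z_i$ be independent symmetric $d\times d$ matrices with $\|Z_i\|\le\varrho$ and $\|\sum_i\E Z_i^2\|\le\nu$. Then $\Pr[\|\sum_i(Z_i-\E Z_i)\|\ge t]\le2d\exp(-ct^2/(\nu+\varrho t))$.
\end{fact}

\begin{fact}[Products of spheres; see {\cite[Chapter 5]{Led01}}]\label{fact:sphere}
Let $k\ge2$. Give a product of unit spheres in $\R^k$ the uniform measure, and the metric $\operatorname{dist}$ that is the Euclidean norm of the vector of geodesic distances. If a set has measure at least $1/4$, then for $t\ge1$ its $Ct$-neighborhood has measure at least $1-e^{-t^2}$. The constant does not depend on the number of factors.
\end{fact}

Fact~\ref{fact:sphere} follows from the logarithmic Sobolev inequality on the sphere, tensorization, and Herbst's argument.

\section{Overview of Our Techniques}

\subsection{Intuition and Existing Estimators}

Suppose we want to locate the regression function to within $\tau$. If $\sigma\gg\tau$ is known, a source of level $\sigma$ carries about $(\tau/\sigma)^2$ units of information at this scale. If $\sigma$ is unknown, the source may be mistaken for an accurate one, which happens with probability about $(\tau/\sigma)^k$. For $k\ge2$, this interference is no larger than the information the source would have supplied. This observation underlies the two-dimensional result of \cite{CV24}.

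The difficulty is to use it in a general model. We cannot estimate $\sigma_i$ before we have a good fit, and we cannot fit well before we know which sources to trust. Searching over windows, as in \cite{CV24}, would take time exponential in $d$.

\subsection{A Logarithmic Loss with Shrinking Radii}

All our estimators are built from
\[
\psi_\tau(r)=\frac{r}{\tau^2+\|r\|^2},
\]
the gradient of the Student-type loss $\frac12\log(\tau^2+\|r\|^2)$ \cite{LLT89}. We apply it to a source's whole residual vector. Its mean slope is of order $1/(\sigma^2+\tau^2)$, which is the weight an oracle would use. For $\sigma\gg\tau$, its variance is of order $1/(\sigma\tau)$ when $k=1$, $\log(\sigma/\tau)/\sigma^2$ when $k=2$, and $1/\sigma^2$ when $k\ge3$.

The loss is not convex, and for tiny $\tau$ it has local minima that interpolate a few sources. We therefore give each source a radius $\tau_i$ that stays polylogarithmically larger than our uncertainty about $X_i\beta$. We will show that the total loss is then convex on a region that we can identify from the data. Minimizing it reduces the uncertainty, which lets us shrink the radii. Gradually sharpening a nonconvex loss is an old heuristic \cite{BZ87}, and capping leverage by reweighting is familiar from row sampling \cite{CLM15}.

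Rescale so that $B=1$. The algorithm uses
\[
T=\lceil L\rceil,\qquad K=C_1L,\qquad\Lambda=C_2L^{5/2},\qquad\Gamma=C_3L^3.
\]
The constants are chosen large in the order $C_1,C_2,C_3,C_*,C_0$.

\begin{algorithm}[ht]
\caption{One round of refinement}\label{alg:round}
\begin{algorithmic}[1]
\Procedure{Refine}{$R,\tau,\bh,p$} \Comment{$R$ is the set of unused sources.}
\State Form $S$ by keeping each $i\in R$ independently with probability $p$.
\State Let $\bh'$ minimize, to within an additive $1$,
\[
F(b)=\frac p2\|b\|^2+\frac12\sum_{i\in S}\log\big(\tau_i^2+\|y_i-X_ib\|^2\big)
\quad\text{subject to}\quad\|X_i(b-\bh)\|\le\frac{2\tau_i}K\ \ (i\in S).
\]
\State $\hat H\gets I+p^{-1}\sum_{i\in S}X_i^\top X_i\big/\big(\tau_i^2+\|y_i-X_i\bh\|^2\big)$
\State $\tau_i'\gets\max\{1/M,\ \min\{\tau_i,\ \Gamma\lambda_i(\hat H)\}\}$ for all $i\in[n]$
\State \Return $(R\setminus S,\tau',\bh')$
\EndProcedure
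\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Regression with unknown variances}\label{alg:main}
\begin{algorithmic}[1]
\State $R\gets[n]$,\quad $\bh\gets0$,\quad $\tau_i\gets2\Lambda M$ for all $i$
\For{$t=1,\dots,T$}
\State $(R,\tau,\bh)\gets\textsc{Refine}(R,\tau,\bh,1/(4T))$
\EndFor
\State $(R,\tau,\bh)\gets\textsc{Refine}(R,\tau,\bh,1/2)$
\State \Return $\bh$
\end{algorithmic}
\end{algorithm}

\subsection{Analyzing Estimation Error}

To shrink the radii we must control every $X_i(\bh-\beta)$ separately. Deriving this from a bound on the norm of the error would lose a factor $\sqrt d$, and would require $m\gtrsim d^2$ in Corollary~\ref{cor:gauss}. Instead, we condition on the lengths of the standardized noise vectors. The minimizer is then essentially an odd, Lipschitz function of their directions. Concentration on a product of spheres controls each linear functional with no dependence on $d$.

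The previous estimate enters the optimization only through constraints that do not change the minimizer. Its errors therefore do not accumulate across rounds.

\section{Estimation Error Guarantees}

We analyze one source in Section~\ref{sec:source} and one round in Section~\ref{sec:round}. Section~\ref{sec:combine} proves Theorem~\ref{thm:main}. Throughout this section, $k\ge2$.

\subsection{The Contribution of One Source}\label{sec:source}

\begin{lemma}\label{lem:source}
Let $r\sim N(\Delta,\Sigma)$ in $\R^k$ with $\sigma^2I\preceq\Sigma\preceq\kappa\sigma^2I$. Let $\tau>0$ and $D=\sigma^2+\tau^2+\|\Delta\|^2$.
\begin{enumerate}
\item[(a)] $\E\psi_\tau(r)=A\Delta$ for a symmetric matrix $A$, continuous in $\Delta$, with $cI/D\preceq A\preceq CI/D$. In particular, when $\Delta=0$, $\E\nabla\psi_\tau(r)=A$.
\item[(b)] $\E\,(\tau^2+\|r\|^2)^{-1}\lesssim q(\sigma/\tau)/D$.
\end{enumerate}
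\end{lemma}

\begin{proof}
Put $P_u=(I+2u\Sigma)^{-1}$ and $g_u=\sqrt{\det P_u}\,\exp(-u\tau^2-u\Delta^\top P_u\Delta)$. Completing the square gives
\[
\E e^{-u(\tau^2+\|r\|^2)}=g_u,\qquad \E\big[re^{-u(\tau^2+\|r\|^2)}\big]=g_uP_u\Delta.
\]
Integrating over $u>0$, we obtain
\begin{equation}\label{eq:laplace}
A=\int_0^\infty g_uP_u\,du,\qquad\E\frac1{\tau^2+\|r\|^2}=\int_0^\infty g_u\,du.
\end{equation}
For $u\le1/D$ we have $g_uP_u\succeq cI$, which proves the lower bound on $A$.

For the upper bounds, split the integrals at $u=\sigma^{-2}$. Below this point, $g_u\le e^{-cu(\tau^2+\|\Delta\|^2)}$ and $P_u\preceq I$. This range contributes $O(\min\{\sigma^{-2},(\tau^2+\|\Delta\|^2)^{-1}\})=O(1/D)$.

Above it, $u\Delta^\top P_u\Delta\ge c\|\Delta\|^2/\sigma^2$ and $P_u\preceq I/(u\sigma^2)$. This range contributes at most
\[
\sigma^{-2}e^{-c\|\Delta\|^2/\sigma^2}\int_1^\infty e^{-z\tau^2/\sigma^2}z^{-j}\,dz,
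\]
where $j=k/2+1$ in (a) and $j=k/2$ in (b). The last integral is at most $2e^{-\tau^2/\sigma^2}$ when $j\ge3/2$, and at most $e^{-\tau^2/\sigma^2}\log(1+\sigma^2/\tau^2)$ when $j=1$. Finally, $\sigma^{-2}e^{-c(\tau^2+\|\Delta\|^2)/\sigma^2}\lesssim1/D$.

The statement about $\nabla\psi_\tau$ follows by differentiating $A\Delta$ at $\Delta=0$.
\end{proof}

We also record some deterministic bounds. Write $w(r)=(\tau^2+\|r\|^2)^{-1}$. The matrix $\nabla\psi_\tau(r)=w(r)I-2w(r)^2rr^\top$ is even in $r$ and has norm at most $w(r)$. Its derivative has norm $O(w(r)^{3/2})$. Hence, for $\|\Delta\|\le\tau/2$,
\begin{equation}\label{eq:smooth}
\tfrac14w(r)\le w(r+\Delta)\le4w(r),\qquad
\|\nabla\psi_\tau(r+\Delta)-\nabla\psi_\tau(r)\|\lesssim w(r)\|\Delta\|/\tau.
\end{equation}

\subsection{Well-Behaved Properties of a Round}\label{sec:round}

For a state $(R,\tau,\bh)$, define the matrix
\[
H=I+\sum_{i\in R}\frac{X_i^\top X_i}{\sigma_i^2+\tau_i^2},
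\]
which is unknown to the algorithm. Call the state \emph{valid} if, for every $i\in[n]$,
\[
\tau_i\ge1/M,\qquad\tau_i\ge\Lambda\lambda_i(H),\qquad\|X_i(\bh-\beta)\|\le\tau_i/K.
\]
In this subsection we fix a valid state and $p\in[1/(8L),1/2]$. Probabilities are over $S$ and the noise of the sources in $R$. Abbreviate $q=q(nM)\le L$, and set
\[
w_i=\frac1{\tau_i^2+\|\eps_i\|^2},\qquad
G=pI+\sum_{i\in S}X_i^\top\nabla\psi_{\tau_i}(\eps_i)X_i,\qquad
V=pI+\sum_{i\in S}w_iX_i^\top X_i.
\]
Here $G$ is the Hessian of $F$ at $\beta$, and $G\preceq V$.

\begin{lemma}\label{lem:matrices}
Each of the following holds with probability at least $1-e^{-L}$:
\[
\text{(i) } G\succeq cpH,\qquad
\text{(ii) } V\preceq CqpH,\qquad
\text{(iii) } \sum_{i\in S}\frac{X_i^\top X_i}{\sigma_i^2+\tau_i^2}\preceq2pH.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:source}(b) gives
\begin{equation}\label{eq:meanw}
\E w_i\lesssim\frac q{\sigma_i^2+\tau_i^2}+\frac1{nM^2}.
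\end{equation}
Indeed, if $\sigma_i\le(nM)^3$ then $q(\sigma_i/\tau_i)\lesssim q$. Otherwise $\E w_i\lesssim M/\sigma_i\le1/(nM^2)$.

Since $\sum_iX_i^\top X_i\preceq nM^2I$, it follows that $\E V\preceq CqpH$. Lemma~\ref{lem:source}(a) gives $\E G\succeq2cpH$ for a suitable $c$. The sum in (iii) has mean at most $pH$.

It remains to bound the deviations. Let $J_i$ be $\nabla\psi_{\tau_i}(\eps_i)$, $w_iI$, or $I/(\sigma_i^2+\tau_i^2)$, according to the case. For $i\in R$, put $Y_i=X_i(pH)^{-1/2}$ and $Z_i=\mathbf1\{i\in S\}Y_i^\top J_iY_i$. Since $\|J_i\|\le\tau_i^{-2}$, validity gives
\[
\|Z_i\|\le\varrho:=\frac1{p\Lambda^2}\lesssim L^{-4},\qquad
Z_i^2\preceq\varrho\,\mathbf1\{i\in S\}\|J_i\|\,Y_i^\top Y_i.
\]
In all three cases $\E\|J_i\|$ obeys \eqref{eq:meanw}, so $\|\sum_i\E Z_i^2\|\lesssim\varrho q\lesssim L^{-3}$. By Fact~\ref{fact:bern}, the deviation exceeds $\min(c,1)$ with probability at most $2de^{-c'L^3}\le e^{-L}$.
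\end{proof}

Let $\mathcal G$ be the event that (i) and (ii) hold. Define the symmetric convex set
\[
\mathcal P=\{\delta:\|X_i\delta\|\le3\tau_i/K\text{ for all }i\in S\}.
\]

\begin{lemma}[Convexity]\label{lem:convex}
On $\mathcal G$, we have $\nabla^2F(\beta+\delta)\succeq(c/2)pH$ for all $\delta\in\mathcal P$.
\end{lemma}

\begin{proof}
By \eqref{eq:smooth}, the Hessian is at least $G-(C/K)V\succeq(c-C'q/K)pH$. Since $q\le L$ and $K=C_1L$, it suffices to take $C_1$ large.
\end{proof}

On $\mathcal G$, let $\delta^*$ be the unique minimizer of $F(\beta+\delta)$ over $\mathcal P$. It does not depend on $\bh$.

\begin{lemma}[Error in one direction]\label{lem:direction}
For fixed $v$ and $t\ge1$, with probability at least $1-2e^{-t^2}-6e^{-L}$, the event $\mathcal G$ holds and
\[
|\ip v{\delta^*}|\lesssim t\sqrt{q/p}\,\|v\|_{H^{-1}}.
\]
\end{lemma}

\begin{proof}
We start with a perturbation bound. Suppose $\delta_1,\delta_2$ minimize differentiable functions $\Phi_1,\Phi_2$ over $\mathcal P$, and $\nabla^2\Phi_1\succeq(c/2)pH$ on $\mathcal P$. The two first-order optimality conditions give
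\begin{equation}\label{eq:perturb}
\tfrac c2\|\delta_2-\delta_1\|_{pH}^2
\le\ip{\nabla\Phi_1(\delta_2)-\nabla\Phi_1(\delta_1)}{\delta_2-\delta_1}
\le\ip{\nabla\Phi_1(\delta_2)-\nabla\Phi_2(\delta_2)}{\delta_2-\delta_1}.
\end{equation}

\emph{Centering.} Let $\delta^\circ$ minimize
\[
\Phi(\delta)=\frac p2\|\delta\|^2+\frac12\sum_{i\in S}\log(\tau_i^2+\|X_i\delta-\eps_i\|^2)
\]
over $\mathcal P$. The gradients of $\Phi(\delta)$ and $F(\beta+\delta)$ differ by $p\beta$. Since $H\succeq I$ and $\|\beta\|\le1$, inequality \eqref{eq:perturb} gives $\|\delta^*-\delta^\circ\|_{pH}\lesssim1$ on $\mathcal G$. It therefore suffices to bound $\ip v{\delta^\circ}$.

\emph{Lipschitz dependence.} Write $\eps_i=\rho_i\Sigma_i^{1/2}u_i$, where $u_i$ is uniform on the unit sphere and independent of $\rho_i\sim\chi_k$. Condition on $S$ and all the $\rho_i$, so that $\mathcal G$ is a set of direction vectors $u=(u_i)_{i\in S}$.

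As $u_i$ moves along a geodesic at unit speed, $\eps_i$ moves at speed at most $\sqrt\kappa\|\eps_i\|$, and $w_i$ stays within a factor $\kappa$ of its initial value. For $\delta\in\mathcal P$, \eqref{eq:smooth} then shows that $\psi_{\tau_i}(X_i\delta-\eps_i)$ moves at speed $O(w_i\|\eps_i\|)=O(\sqrt{w_i})$. Thus, for $u,u'\in\mathcal G$, $\delta\in\mathcal P$ and any $z$,
\begin{align*}
|\ip{\nabla\Phi_u(\delta)-\nabla\Phi_{u'}(\delta)}z|
&\lesssim\sum_{i\in S}\sqrt{w_i}\,\|X_iz\|\operatorname{dist}(u_i,u_i')\\
&\le\|z\|_V\operatorname{dist}(u,u')\lesssim\sqrt q\,\|z\|_{pH}\operatorname{dist}(u,u'),
\end{align*}
where $w_i$ and $V$ are evaluated at $u$. By \eqref{eq:perturb}, the map $u\mapsto\ip v{\delta^\circ(u)}$ is Lipschitz on $\mathcal G$, with constant $O(\sqrt{q/p}\,\|v\|_{H^{-1}})$.

\emph{Symmetry.} The set $\mathcal G$ is invariant under $u\mapsto-u$, and $\delta^\circ(-u)=-\delta^\circ(u)$. By Markov's inequality, $\mathcal G$ has conditional measure at least $1/2$, except on an event of probability $4e^{-L}$. In that case each of the sets $\{u\in\mathcal G:\pm\ip v{\delta^\circ(u)}\le0\}$ has measure at least $1/4$. Apply Fact~\ref{fact:sphere} to both sets, and add $\Pr[\mathcal G^c]\le2e^{-L}$ to the failure probability.
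\end{proof}

\begin{lemma}[Outcome of a round]\label{lem:round}
With probability at least $1-Cne^{-L}$, the program in Algorithm~\ref{alg:round} is convex, and
\begin{enumerate}
\item[(a)] $\|\bh'-\beta-\delta^*\|_{pH}\lesssim1$;
\item[(b)] $\|X_i(\bh'-\beta)\|\le\Lambda\lambda_i(H)/K$ for every $i\in[n]$;
\item[(c)] $2\Lambda\lambda_i(H)\le\Gamma\lambda_i(\hat H)\le C\Gamma\lambda_i(H)$ for every $i\in[n]$;
\item[(d)] the matrix $H'$ of the new state satisfies $H'\succeq(1-2p)H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:direction} with $t=\sqrt L$ to all $kn$ rows. Since $q\le L$ and $1/p\le8L$,
\begin{equation}\label{eq:rows}
\|X_i\delta^*\|\le CL^{3/2}\lambda_i(H)\le\frac{\Lambda\lambda_i(H)}{2K}\le\frac{\tau_i}{2K},
\end{equation}
provided $C_2$ is large.

By validity, the algorithm's feasible set is contained in $\beta+\mathcal P$, so $F$ is strongly convex on it. By validity and \eqref{eq:rows}, the feasible set contains $\beta+\delta^*$. This point is therefore the exact solution of the program, and strong convexity gives (a).

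Part (a) implies $\|X_i(\bh'-\beta-\delta^*)\|\lesssim\sqrt L\,\lambda_i(H)$. Together with \eqref{eq:rows}, this gives (b).

By \eqref{eq:smooth} and validity, $V/4\preceq p\hat H\preceq4V$. Since $G\preceq V$, Lemma~\ref{lem:matrices} gives $cH\preceq\hat H\preceq CLH$. This proves (c) when $C_3$ is large.

Finally, $\tau_i'\le\tau_i$ for all $i$, so Lemma~\ref{lem:matrices}(iii) gives (d).
\end{proof}

\subsection{Combining Ingredients: Obtaining Known-Variance Rates}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(R_t,\tau^{(t)},\bh_t)$ be the state after $t$ rounds, let $H_t$ be its matrix, and let $p=1/(4T)$. The state does not depend on the noise of the sources in $R_t$. We may therefore apply Section~\ref{sec:round} conditionally on the past. Assume that the conclusions of Lemma~\ref{lem:round} hold in every round that starts from a valid state. This fails with probability at most $CnTe^{-L}\le\eta/4$.

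\emph{Every state is valid.} We show by induction that
\[
\tau_i^{(t)}\ge2\Lambda(1-2p)^{t/2}\lambda_i(H_t),\qquad\|X_i(\bh_t-\beta)\|\le\tau_i^{(t)}/K.
\]
Since $(1-2p)^T\ge1/2$, these inequalities imply validity for $t\le T$. They hold at $t=0$ because $\lambda_i(H_0)\le M$ and $\|X_i\beta\|\le M$.

For the inductive step, Lemma~\ref{lem:round}(c) gives
\[
\tau_i^{(t+1)}\ge\min\{\tau_i^{(t)},\,2\Lambda\lambda_i(H_t)\}\ge2\Lambda(1-2p)^{t/2}\lambda_i(H_t).
\]
Part (d) of that lemma now gives the first inequality at $t+1$, and part (b) gives the second.

\emph{The radii shrink to the benchmark.} Fix an admissible $s$. Each source belongs to $R_T$ independently with probability $(1-p)^T\ge3/4$. The leverages in Definition~\ref{def:adm} are at most $L^{-6}$, so Fact~\ref{fact:bern} shows that, with probability at least $1-e^{-L}$,
\begin{equation}\label{eq:remain}
I+\sum_{i\in R_T}\frac{X_i^\top X_i}{s_i^2}\succeq\frac12H_s.
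\end{equation}
Suppose $\tau_i^{(t)}\le as_i$ for all $i$, where $a\ge1$. Then $\sigma_i^2+(\tau_i^{(t)})^2\le2a^2s_i^2$. Since $R_t\supseteq R_T$, inequality \eqref{eq:remain} gives
\begin{equation}\label{eq:compare}
H_t\succeq H_s/(4a^2).
\end{equation}
By Lemma~\ref{lem:round}(c) and admissibility, with $C_*$ large,
\[
\tau_i^{(t+1)}\le\max\{1/M,\ 2aC\Gamma\lambda_i(H_s)\}\le\max\{1,a/2\}\,s_i.
\]
Initially we can take $a=2\Lambda M^2$, which is at most $2^T$ when $C_0$ is large. After $T$ rounds we can thus take $a=1$, and \eqref{eq:compare} gives $H_T\succeq H_s/4$.

\emph{The last round.} Apply Lemma~\ref{lem:direction} with $p=1/2$ and $t=\sqrt{\log(8/\eta)}$, together with Lemma~\ref{lem:round}(a). We obtain
\[
|\ip v{\bh-\beta}|\lesssim\sqrt{q\log(1/\eta)}\,\|v\|_{H_T^{-1}}\le2\sqrt{q\log(1/\eta)}\,\|v\|_{H_s^{-1}}.
\]
The total failure probability is at most $\eta/4+\eta/4+7e^{-L}\le\eta$.

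\emph{Running time.} On the events above, each program is convex. Its feasible set contains a ball of radius $e^{-CL}$ around the previous estimate. The sum of logarithms in $F$ is $nM^2$-Lipschitz, so the ridge term confines the minimizer to a ball of radius $e^{CL}$. The ellipsoid method therefore solves the program in time $\mathrm{poly}(n,d,L)$, and we stop it after that many steps in any case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Take $s_i=\max(\sigma_i,\sigma_r,1/M)$ and $W=\sum_is_i^{-2}$, so that $s_i^{-2}\le W/r$ for every $i$. With probability at least $1-\eta/2$, we have $\|X_i\|_F^2\lesssim d+\log(n/\eta)$ for all $i$, and
\[
\Big\|\sum_is_i^{-2}(X_i^\top X_i-kI)\Big\|\lesssim W\sqrt{(d+L)/r}.
\]
The second bound is Bernstein's inequality for weighted $\chi^2$ variables, with a union bound over a $1/4$-net of the sphere. Hence $H_s\succeq WI$, and every leverage is $O((d+L)/r)$, so $s$ is admissible. Apply Theorem~\ref{thm:main} to each coordinate vector with failure probability $\eta/(2d)$, which changes $L$ by only a constant factor. In the Subset-of-Signals setting, $m\ge r$ implies $W\ge m$.
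\end{proof}

\section{Estimation Beyond Linear Models}

For a general class we select a function by pairwise comparisons. The selection rule is that of $\rho$-estimation \cite{BBS17,BB18}. Our contribution is a comparison statistic that does not involve the variances.

\subsection{Algorithmic Approach}

Let $U(f,f')=-U(f',f)$ be a statistic that is large when $f$ fits worse than $f'$. Given $Q\ge1$, put $\pen(f)=C'Q\log(1/\pi(f))$. Let $\hat f$ minimize, to within $1$, the nonnegative criterion
\[
\Upsilon(f)=\pen(f)+\sup_{f'\in\mathcal F}\{U(f,f')-\pen(f')\}.
\]

\begin{lemma}\label{lem:select}
Let $h:\mathcal F\to[0,\infty)$ be any function. Suppose each $U(f,f')$ is a sum of independent terms $\xi_i$ with $|\xi_i|\le3$, and that
\[
\E U(f,f')\ge ch(f)-Ch(f'),\qquad\sum_i\E\xi_i^2\le CQ\,(h(f)+h(f'))+C.
\]
Then, for a suitable constant $C'$, with probability at least $1-\eta$,
\[
h(\hat f)\lesssim\inf_{f\in\mathcal F}\Big\{h(f)+Q\log\frac1{\pi(f)\eta}\Big\}.
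\]
\end{lemma}

\begin{proof}
Fix $\bar f$ attaining the infimum up to a factor of $2$. Let $\theta=1/(C'Q)$, with $C'$ so large that $\theta\le1/6$ and $\theta CQ\le c/2$. Since $e^x\le1+x+x^2$ for $x\le1$,
\[
\E e^{\theta(\E U-U)}\le\exp\Big(\theta^2\sum_i\E\xi_i^2\Big).
\]
Apply Markov's inequality and a union bound with weights $\pi$. With probability at least $1-\eta$, for every $f$,
\[
U(f,\bar f)\ge\tfrac c2h(f)-\pen(f)-E,\qquad\text{where }E=O\big(h(\bar f)+Q\log(1/\eta)\big).
\]
By antisymmetry, $\Upsilon(\bar f)\le\pen(\bar f)+E$. Taking $f'=\bar f$ in the supremum gives $\Upsilon(\hat f)\ge\frac c2h(\hat f)-\pen(\bar f)-E$. The claim follows from $\Upsilon(\hat f)\le\Upsilon(\bar f)+1$.
\end{proof}

\subsection{Estimation Error}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $r_i(f)=a_i(f)-\eps_i$ be the observable vector of fitted values minus labels. We use
\[
U(f,f')=\sum_i\xi_i,\qquad
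\xi_i=\frac{\|r_i(f)\|^2-\|r_i(f')\|^2}{\|r_i(f)\|^2+\|r_i(f')\|^2}\in[-1,1].
\]
Fix a source and drop its index. Write $a=a(f)$, $a'=a(f')$ and $\ell(a)=\|a\|^2/(\sigma^2+\|a\|^2)$. Set $\Delta=(a+a')/2$ and $v=(a-a')/2$. If $v=0$ then $\xi=0$, and the bounds below are immediate. Otherwise, expanding the squares gives
\[
\xi=2\ip{\psi_{\|v\|}(\Delta-\eps)}v .
\]
Apply Lemma~\ref{lem:source} with $\tau=\|v\|$, so that $D\asymp D':=\sigma^2+\|a\|^2+\|a'\|^2$. Part (a) gives
\[
\E\xi=2\ip{A\Delta}v=\tfrac12\big(a^\top Aa-a'^\top Aa'\big)\ge\frac{c\|a\|^2-C\|a'\|^2}{D'}.
\]
We have $\|a'\|^2/D'\le\ell(a')$ and $\ell(a)\le(\|a\|^2+\|a'\|^2)/D'$. Consequently,
\begin{equation}\label{eq:drift}
\E\xi\ge c\,\ell(a)-C\ell(a').
\end{equation}
Part (b) gives $\E\xi^2\lesssim q(\sigma/\|v\|)\|v\|^2/D'$. If $\|v\|<\sigma/n$, this is $O(\|v\|/\sigma)=O(1/n)$. Otherwise $q(\sigma/\|v\|)\le q(n)$. In both cases,
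\begin{equation}\label{eq:var}
\E\xi^2\lesssim q(n)\,(\ell(a)+\ell(a'))+1/n.
\end{equation}
Sum \eqref{eq:drift} and \eqref{eq:var} over the sources, and apply Lemma~\ref{lem:select} with $Q=q(n)$.
\end{proof}

\subsection{Handling a Single Label per Source}

With one label, $\psi_\tau$ alone has too much variance. We add a median-like term, in the spirit of the hybrid estimator of \cite{PJL22} and the two kinds of balance in \cite{CV24}. The lower bound uses a two-variance instance, as in \cite{CDKL14,LY20}.

\begin{proof}[Proof of Theorem~\ref{thm:price}]
Norms of functions below are in $L_2(P)$.

\emph{Upper bound for $k\ge2$.} Add independent $N(0,1)$ noise to every label. Since all functions are bounded, $\ell(a)\asymp\|a\|^2/(1+\sigma^2)$, where $\sigma$ is the original level. Average \eqref{eq:drift} and \eqref{eq:var} over the examples and levels. Lemma~\ref{lem:select} then applies with $Q=q(n)$ and
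\[
h(f)=n\,\E[(1+\sigma^2)^{-1}]\,\|f-f^*\|^2 .
\]
The claim follows because $\E(1+\sigma^2)^{-1}\ge\alpha/2$.

\emph{Upper bound for $k=1$.} Define
\[
\Psi(r)=\frac r{1+r^2}+\frac{\alpha^{1/3}r}{\sqrt{1+r^2}},\qquad
\xi_i=(f-f')(x_i)\,\Psi\Big(\frac{f(x_i)+f'(x_i)}2-y_i\Big).
\]
Then $|\xi_i|\le3$. Let $r\sim N(\Delta,\sigma^2)$ with $|\Delta|\le2$. Using $z^{-1/2}=\int_0^\infty(\pi u)^{-1/2}e^{-uz}\,du$, the computation leading to \eqref{eq:laplace} gives $\E\Psi(r)=A\Delta$, where
\[
A=\int_0^\infty\Big(1+\frac{\alpha^{1/3}}{\sqrt{\pi u}}\Big)\frac{e^{-u-u\Delta^2/(1+2u\sigma^2)}}{(1+2u\sigma^2)^{3/2}}\,du
\ \asymp\ \frac1{1+\sigma^2}+\frac{\alpha^{1/3}}{1+\sigma}.
\]
The comparison holds because the exponential lies between $e^{-5u}$ and $e^{-u}$. Also,
\[
\E\Psi(r)^2\lesssim\E\frac1{1+r^2}+\alpha^{2/3}\lesssim\frac1{1+\sigma}+\alpha^{2/3}.
\]
Let $\bar A=\E[(1+\sigma^2)^{-1}+\alpha^{1/3}(1+\sigma)^{-1}]$, so that $\bar A\ge\alpha/2$. Averaged over $\sigma$, the last display is $O(\alpha^{-1/3}\bar A)$. It follows that
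\[
\E\xi_i\ge\bar A\big(c\|f-f^*\|^2-C\|f'-f^*\|^2\big),\qquad
\E\xi_i^2\lesssim\alpha^{-1/3}\bar A\,\|f-f'\|^2.
\]
Apply Lemma~\ref{lem:select} with $h(f)=n\bar A\|f-f^*\|^2$ and $Q=\alpha^{-1/3}$, and divide by $n\bar A\ge\alpha n/2$.

\emph{Lower bounds.} We choose the law of the levels so that the Kullback--Leibler divergence between the data under $f$ and under $f'$ is $O(N\|f-f'\|^2)$. Fano's inequality then gives (b).

For $k\ge2$, take $\sigma=1$ with probability $\alpha$, and $\sigma=\alpha^{-1/2}$ otherwise. Even if the levels are revealed, the divergence per source is at most $k\alpha\|f-f'\|^2$.

For $k=1$, take $\sigma=1$ with probability $\alpha$, and $\sigma=W:=\alpha^{-2/3}\ge4$ otherwise. Let $\phi_s$ be the $N(0,s^2)$ density. The noise density is $\alpha\phi_1+(1-\alpha)\phi_W\ge\phi_W/2$. For $|t|\le2$, the $\chi^2$ divergence of its translate by $t$ is therefore at most
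\[
4\alpha^2\!\int\frac{(\phi_1(z-t)-\phi_1(z))^2}{\phi_W(z)}\,dz
+4\!\int\frac{(\phi_W(z-t)-\phi_W(z))^2}{\phi_W(z)}\,dz
\lesssim\Big(\alpha^2W+\frac1{W^2}\Big)t^2=2\alpha^{4/3}t^2.
\]
Since Kullback--Leibler divergence is at most $\chi^2$ divergence, averaging over $x$ completes the proof.
\end{proof}

\section{Estimation Against an Adaptive Adversary}

We run the Online Newton Step of Hazan, Agarwal and Kale \cite{HAK07} on the gradients of the logarithmic loss. The loss is not convex, but Lemma~\ref{lem:source} supplies the inequality that their argument needs in expectation.

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Rescale so that $B=1$, and put $\tau=1/M$. Starting from $b_1=0$ and $A_0=I$, set
\[
g_t=X_t^\top\psi_\tau(X_tb_t-y_t),\qquad A_t=A_{t-1}+g_tg_t^\top,\qquad b_{t+1}=b_t-\theta A_t^{-1}g_t,
\]
where $\theta=C'q(M)$ for a large constant $C'$. Rank-one updates maintain $A_t^{-1}$ in $O(d^2)$ operations.

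Write $\delta_t=b_t-\beta$. Expanding the update gives
\[
\|\delta_{t+1}\|_{A_t}^2=\|\delta_t\|_{A_{t-1}}^2+\ip{g_t}{\delta_t}^2-2\theta\ip{g_t}{\delta_t}+\theta^2g_t^\top A_t^{-1}g_t.
\]
We have $g_t^\top A_t^{-1}g_t\le\log(\det A_t/\det A_{t-1})$ and $\|g_t\|\le M^2$. Summing over $t$ yields
\[
\sum_t\big(2\theta\ip{g_t}{\delta_t}-\ip{g_t}{\delta_t}^2\big)\le1+\theta^2d\log(1+nM^4).
\]
Let $\ell_t$ be the $t$-th term in the theorem. Condition on the past and on $X_t,\Sigma_t$, and apply Lemma~\ref{lem:source} with $\Delta=X_t\delta_t$. This gives
\[
\E\ip{g_t}{\delta_t}\ge c\ell_t,\qquad\E\ip{g_t}{\delta_t}^2\le Cq(M)\,\ell_t.
\]
For large $C'$ we conclude that $c\theta\,\E\sum_t\ell_t\le1+\theta^2d\log(1+nM^4)$. Dividing by $c\theta$ proves the theorem.
\end{proof}

\end{document}
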